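\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\age}{\bar{\Delta}}
\begin{document}

\title{The Optimal Age--Energy Trade-off of Sleep-Wake Scheduling with Imperfect Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large number $M$ of battery-powered sources send status updates to an access point over one channel. They sleep to save energy, and they keep time with imperfect clocks. We ask how small the weighted time-average \emph{age of information} can be over all schedulers. Let $a$ be the ratio of the sensing time to the mean transmission time, and allow $k$ sensing operations per delivered update. We show that in dense networks the optimal age exceeds the bound for an ideal centralized scheduler by the factor $1+(1+o(1))\min_{x\ge1/k}\{x+a/(2x)\}$, as $a\to0$ and $k\to\infty$. This holds for all large $k$ if transmission times are geometric. For every light-tailed distribution it holds when $k\ge\sqrt{2/a}$, where the loss is $\sqrt{2a}$. The converse is valid even if the access point can tell each awake source everything it knows. The matching scheduler is distributed and needs only busy/idle sensing and one extra feedback bit. It also meets per-source battery constraints, with at most twice the loss, and it asymptotically halves the age of memoryless sleep-wake scheduling. Finally, $\Theta(\log\log M)$ sensing operations per update are necessary and sufficient to reduce the loss from order $\sqrt a$ to order $a$.
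\end{abstract}

\section{Introduction}
Monitoring and control systems need recent information about their sensors. The \emph{age of information} (AoI) measures this by the time since the newest delivered update was generated \cite{kaul,survey}. Sensors that must last for years keep their radios off almost all the time, and so they follow neither the channel nor the time of the network. They regain both only by waking up and listening, which costs energy.

Bedewy, Sun, Singh and Shroff \cite{bedewy} studied this tension for sources that sleep for exponential times, sense the channel, and transmit if it is idle. They optimized the sleep rates for the peak age. When energy is adequate, their solution is within $O(\sqrt a)$ of an ideal synchronized scheduler, where $a$ is the sensing time divided by the mean transmission time.

This leaves the basic limits open. The time-average age depends on the regularity of updates as well as on their rate, and for this metric exponential sleeping loses a factor of two. It is also unclear whether the $\sqrt a$ loss is a feature of one protocol. Sources with identities and an intelligent access point (AP) can in principle take turns without collisions. Can they still do so while asleep? How much listening does freshness require?

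We answer these questions for dense networks. If the number of wake-ups per update is bounded, an arbitrarily small amount of clock noise makes every scheduler behave like random access. A simple distributed scheduler attains the resulting limit.

\subsection{Related Works}
For centralized scheduling, lower bounds on the weighted age and constant-factor policies were given in \cite{kadota}. The question of whether decentralized access can be near-optimal was raised in \cite{jiang}. The age of carrier sense multiple access (CSMA) was optimized in \cite{maatouk}, and Fresh-CSMA \cite{fresh} imitates the centralized Max-Weight policy. These schemes do not limit how often a source listens. In slotted ALOHA, silencing sources whose age is small roughly halves the age \cite{uysal,chen}, and our scheduler uses the same principle. Recent work treats channel probing with harvested energy \cite{li} and lower bounds for access without feedback \cite{zhu}. Wake-up guard times under synchronization error were optimized in \cite{wu}.

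The quantity $\sqrt{2a}$ is the classical throughput loss of slotted CSMA with an infinite Poisson population \cite{kleinrock}, \cite[Sec.~4.4]{bg}. Converses for that population go back at least to Molle \cite{molle}, from whom we take the idea of a genie that exposes two participants of each collision. Such converses do not apply to finitely many identified sources that always have data, because these can take turns. The main new step here is to \emph{derive} Poisson behavior from clock noise and limited listening, for arbitrary schedulers. We also use the rectangle property of communication protocols \cite{kn}. The balance between sensing effort and idle time is related to optimal inspection \cite{barlow}.

\subsection{Key Contributions}
\begin{itemize}
\item We find the optimal trade-off between time-average age, sensing effort and sensing time, including its first-order constant (Theorem~\ref{thm:main}).
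\item We prove a converse for all schedulers, including centralized ones with an unlimited downlink (Theorem~\ref{thm:conv}).
\item We give a distributed scheduler that attains the limit, with age and energy guarantees for every source (Theorem~\ref{thm:ach}).
\item We show that the $\sqrt a$ loss disappears at $\Theta(\log\log M)$ sensing operations per update (Theorems~\ref{thm:conv} and~\ref{thm:sync}).
\end{itemize}

\section{Model and Formulation}
\subsection{Network Model and Sleep-wake Scheduling}
\emph{Channel.} There are $M$ sources and one AP. Time is measured in slots whose length is the sensing time. Each slot is idle or busy, and a source can \emph{probe} a slot to learn which. A source that probes an idle slot may \emph{attempt}: it generates an update and transmits from the next slot on. An idle slot with at least one attempt is followed by an \emph{event} of $T\ge1$ busy slots, and then by an idle slot. The event is a \emph{success} if there was exactly one attempt and a \emph{collision} otherwise. A successful update is delivered when its event ends.

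The durations $T$ are i.i.d., independent of everything else, and not known before they end. We put $a=1/\E[T]$ and assume
\begin{equation}\label{eq:tail}
\sup_n\E[T-n\mid T>n]<\infty .
\end{equation}
This covers all bounded and all geometric distributions, and it implies that $T$ has finite moments. Let $h$ be the least number such that
\begin{equation}\label{eq:hazard}
\Pb(T=n\mid T\ge n)\le ha\quad\text{for all }n .
\end{equation}
Then $1\le h\le1/a$, and $h=1$ for geometric $T$.

\emph{Clocks.} In each slot the clock of a source \emph{ticks} with probability $\theta\in(0,1)$, independently across slots and sources. A source acts only at its ticks and measures time only by counting them. Thus a sleep of $n$ ticks has a timing error of order $\sqrt{(1-\theta)n}$. The constant $\theta$ may be arbitrarily close to $1$.

\emph{Information.} The AP has a perfect clock and sees which slots are busy. When a success ends, the AP receives the packet, whose content is arbitrary. When a collision ends, the AP learns only that it was a collision.

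In each slot the AP may broadcast an arbitrary message based on the earlier slots, and every probing source receives it. A source that has attempted stays awake until its first tick after the event. At that tick it learns the outcome and receives an arbitrary feedback message, prepared by the AP at the end of the event. It may probe at the same tick. A tick is \emph{awake} if the source probes or is waiting for feedback. At other ticks the source learns nothing.

A \emph{scheduler} is any collection of algorithms for the sources and the AP that obeys these rules. The algorithms may use identities, all system parameters, shared randomness and unlimited memory. In particular, the AP may issue time stamps, appointments and grants.

\subsection{Total Weighted Average Age}
Let $\Delta_l(t)$ be the time since the newest delivered update of source $l$ was generated, with $\Delta_l(0)=0$. Its average age is
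\[
\age_l=\limsup_{H\to\infty}\frac1H\,\E\int_0^H\Delta_l(t)\,dt .
\]
The objective is $\sum_lw_l\age_l$, with weights $w_l>0$.

\subsection{Energy Constraint}
Let $\sigma_l$ be the upper long-run expected fraction of slots in which source $l$ probes or transmits. As in \cite{bedewy}, a target lifetime gives a constraint $\sigma_l\le b_l$. Here the energy spent on sensing is included.

A scheduler has \emph{probe budget} $k$ if the expected number of probes in the network by time $H$ is at most $k$ times the expected number of successes, plus $o(H)$.

\subsection{Problem Formulation}
Our problem is to find
\begin{equation}\label{eq:problem}
\age_{\rm opt}=\inf\sum_{l=1}^Mw_l\age_l
\end{equation}
over all schedulers with probe budget $k$ and $\sigma_l\le b_l$ for all $l$.

If a source delivers $f$ updates per slot, the Cauchy--Schwarz inequality applied to the gaps between deliveries gives
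\begin{equation}\label{eq:basic}
\age_l\ge 1/(2f).
\end{equation}
These deliveries occupy a fraction $x_l=f\E[T]$ of the time. Hence every scheduler, even a centralized one with perfect clocks and no sensing, has weighted age at least
\begin{equation}\label{eq:V}
V_M=\min\Big\{\sum_l\frac{w_l\E[T]}{2x_l}:0<x_l\le b_l,\ \sum_lx_l\le1\Big\}.
\end{equation}
This is the usual benchmark \cite{kadota}. For equal weights and slack batteries, ideal round robin attains $(1+o(1))V_M$.

In a \emph{dense network}, $M\to\infty$ while $\theta$, $k$ and the law of $T$ are fixed. The weights stay in a fixed compact subset of $(0,\infty)$, and $Mb_l$ is bounded away from zero. We write $\Gamma^-$ and $\Gamma^+$ for the lower and upper limits of $\age_{\rm opt}/V_M$.

\section{Main Results}
\subsection{The Optimal Trade-off}
Define
\[
\varphi(a,k)=\min_{x\ge1/k}\Big(x+\frac a{2x}\Big)
=\begin{cases}\dfrac1k+\dfrac{ak}2,&k\le\sqrt{2/a},\\[2mm]\sqrt{2a},&k\ge\sqrt{2/a}.\end{cases}
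\]

\begin{theorem}[\textbf{Optimal trade-off}]\label{thm:main}
Consider a dense network. Below, $o(1)$ denotes a function of $(a,k)$ alone that vanishes as $a\to0$ and $k\to\infty$.

(i) If $b_l\ge2\sqrt{w_l}/\sum_i\sqrt{w_i}$ for all $l$, then
\begin{align*}
\Gamma^-&\ge1+(1-o(1))\,\varphi(a,hk),\\
\Gamma^+&\le1+(1+o(1))\,\varphi(a,k).
\end{align*}
The two bounds agree to first order if $T$ is geometric, and for every law of $T$ if $k\ge\sqrt{2/a}$.

(ii) For general battery constraints,
\[
1\le\Gamma^-\le\Gamma^+\le1+(2+o(1))\,\varphi(a,k).
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pmain}.\end{proof}

\subsection{A Converse for All Schedulers}
The lower bound follows from a constraint on the whole vector of ages. It needs no assumption on weights or batteries.

\begin{theorem}[\textbf{Converse}]\label{thm:conv}
Fix $\theta$ and the law of $T$. Take any sequence of networks and schedulers with probe budget $k$, and any numbers $D\to\infty$ along this sequence. Put
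\[
\rho=\sum_l\frac{\E[T]}{2\max\{\age_l,D\}},\qquad y=\liminf\Big(\frac1\rho-1\Big).
\]
(i) If $k=o(\log\log D)$, then $y\ge\sqrt{2a}/(1+\sqrt{2a})$.

(ii) If $k\ge1$ is fixed, then
\[
y\ge\frac{(1-e^{-\sqrt k})\,\varphi(a,hk)}{1+2k^{-1/2}+2a+2\varphi(a,hk)} .
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pconv}.\end{proof}

\subsection{A Distributed Scheduler}
The scheduler has one integer period $n_l$ for each source, and common parameters $m,r,W,B,\beta$.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Source $l$ divides its ticks into rounds of $(m+1)n_l$ ticks. At the start of each round it draws an offset $u$ uniformly from $\{1,\dots,n_l\}$. It opens a \emph{request} at ticks $u,u+n_l,\dots,u+(m-1)n_l$ of the round.
\item At each later tick at which the request is open and the source is not transmitting, it probes with probability $r$. It attempts if the slot is idle.
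\item The request closes when one of its attempts succeeds or is answered by ``drop'', or after $W$ ticks.
\item The AP divides time into blocks of $B$ slots. It answers ``retry'' to the first $\lfloor\beta B\rfloor$ collisions whose attempt slots lie in a block, and ``drop'' to the others.
\end{enumerate}
\medskip

The algorithm uses no broadcast messages during operation. Step 1 makes updates nearly periodic. Step 4 prevents retransmissions from sustaining congestion. For $g\in(0,1/2)$ define
\[
\rho_g=\frac1{1+a+a/g}-\frac{g(1+g)}2,\qquad \kappa_g=\frac{1+g/a}{1-g}.
\]

\begin{theorem}[\textbf{Achievability}]\label{thm:ach}
Fix $g\in(0,1/2)$, $0<\rho<\rho_g$, $\Lambda\ge1$ and $\epsilon>0$. There is a constant $D$ with the following property. Let $d_1,\dots,d_M\ge D$ be target ages with $\max_ld_l\le\Lambda\min_ld_l$ and $\sum_l\E[T]/(2d_l)\le\rho$. Then Algorithm 1, with suitable parameters, gives every source
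\[
\age_l\le d_l,\qquad
\sigma_l\le(1+\epsilon)\,\frac{1+a+g}{1-g}\cdot\frac{\E[T]}{2d_l},
\]
and at most $(1+\epsilon)\kappa_g$ probes per delivered update on average.
\end{theorem}
\begin{proof}See Section~\ref{sec:pach}.\end{proof}

\subsection{The Cost of Taking Turns}
The condition on $k$ in Theorem~\ref{thm:conv}(i) is sharp.

\begin{theorem}[\textbf{Synchronization threshold}]\label{thm:sync}
For every $y>a/\theta$ there is a collision-free scheduler with probe budget $O(\log\log M)$ such that $\age_l\le(1+y)M\E[T]/2+O(1)$ for all $l$.
\end{theorem}
\begin{proof}See Section~\ref{sec:psync}.\end{proof}

For equal weights, Theorem~\ref{thm:conv}(i) with $D=\sqrt M$ shows that the loss is at least $\sqrt{2a}/(1+\sqrt{2a})$ whenever $k=o(\log\log M)$. By Theorem~\ref{thm:sync}, a constant multiple of $\log\log M$ probes brings it arbitrarily close to $a/\theta$, or lower.

\subsection{Discussion}
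\subsubsection{The two terms of the loss}
Let $x$ be the mean idle time per update, in units of $\E[T]$. Someone must notice that an event has ended, which forces $x$ to be at least about $1/(hk)$. The AP cannot tell who is awake, so shortening the idle time produces about $a/(2x)$ collisions per update.

\subsubsection{Comparison with memoryless sleeping}
Under the scheduler of \cite{bedewy}, the number of cycles between two deliveries of a source is geometric. In a dense network its average age is therefore asymptotic to the whole mean gap, which is twice the bound \eqref{eq:basic}. Its weighted age is then at least $(2-o(1))V_M$. As $\varphi\to0$, Algorithm 1 halves this age under the same battery constraints.

\subsubsection{Scope}
Unlike \cite{bedewy}, we align transmissions to sensing slots, as in the standard model of slotted CSMA. The results are limits for large $M$, and the error term in the converse decays slowly. For non-geometric $T$ and $k<\sqrt{2/a}$, the losses in Theorem~\ref{thm:main}(i) can differ by a factor of up to $h$.

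\section{Proofs of the Main Results}
\subsection{The Proof of Theorem~\ref{thm:conv}}\label{sec:pconv}
\textbf{Step 1}: We introduce a public record, given which the sources are independent and individually unpredictable.

In a success we call the transmitter \emph{exposed}. In a collision we call the two attempting sources with the smallest indices exposed. The \emph{record} $\cP_t$ consists of:
\begin{itemize}
\item all random choices of the algorithms;
\item the state of every slot up to $t$, and whether an event ends with slot $t$;
\item the exposed sources of every attempt slot up to $t$;
\item for every event that has ended, all ticks of its exposed sources up to its end.
\end{itemize}
The record is used only in the analysis. It determines everything that the AP knows.

The ends of the events in which source $l$ is exposed cut time into the \emph{episodes} of $l$. Given a value of the record and a tick sequence for $l$, we can run the algorithm of $l$, reading its observations from the record. The ticks are \emph{consistent} if they agree with the published ticks and the resulting attempts agree with the record. Suppose that the current episode of $l$ began at time $u$, and that $l$ has not been exposed since. Let $\pi_l(t)$ be the unconditional probability that ticks in $(u,t]$ are consistent with the observed value of $\cP_t$.

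\begin{lemma}\label{lem:ind}
(i) Given $\cP_t$, the tick sequences of the sources and the remaining durations are mutually independent. The ticks of $l$ after $u$ have their unconditional law, conditioned on consistency.

(ii) Given the record at the start of an episode, the probability that $\pi_l$ falls below $s$ before $l$ is next exposed is at most $s$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:ind}.\end{proof}

\begin{lemma}\label{lem:spread}
Let $K\ge1$, $\epsilon\in(0,1)$ and $L\ge(3/\epsilon^2)^{2^K}$. Fix a record up to slot $t-1$ in which the current episode of $l$ began at $u\le t-L$. Consider the event that the ticks of $l$ after $u$ are consistent and that slot $t$ contains one of the first $K$ awake ticks of the episode. Its unconditional probability is at most $c_\theta K^2\epsilon$, where $c_\theta$ depends only on $\theta$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:spread}.\end{proof}

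We take $K=\lfloor\frac12\log_2\ln D\rfloor$, $s=1/K$, $\epsilon=K^{-4}$ and $L=\lceil\sqrt D\rceil$. The condition on $L$ holds for large $D$. An attempt of $l$ in slot $t$ is \emph{regular} if $t-u\ge L$, $\pi_l(t-1)\ge s$, and it is made at one of the first $K$ awake ticks of the episode. By the two lemmas, the regular attempts in an idle slot $t$ are independent given $\cP_{t-1}$, and each has probability at most
\begin{equation}\label{eq:eta}
\eta=c_\theta K^2\epsilon/s=c_\theta/K\longrightarrow0 .
\end{equation}

\textbf{Step 2}: We derive constraints on long-run rates. The \emph{rate} of a count is its expectation up to time $H$, divided by $H$. For each network we let $H\to\infty$ along a sequence on which the finitely many rates used below converge. Let $I$, $S$ and $C$ be the rates of idle slots, successes and collisions. Let $Q$ be the rate of events that contain a regular attempt, and put $U=a\rho$.

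\begin{lemma}\label{lem:rates}
If $k=o(\log\log D)$, then as $D\to\infty$,
\begin{gather}
I+(S+C)/a\le1,\qquad S\ge U,\label{eq:r1}\\
Q+C\ge U-o(1),\label{eq:r2}\\
2IC\ge Q^2-o(1).\label{eq:r3}
\end{gather}
For fixed $k$ and every fixed integer $J\ge1$, also
\begin{equation}\label{eq:r4}
I\ge S\sum_{j=0}^{J-1}e^{-hakj}-J(S+C-Q)-o(1).
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:rates}.\end{proof}

\textbf{Step 3}: We combine these constraints. Both claimed bounds are below $1$, so we may assume $y\le1$. Pass to a subsequence on which $1/\rho-1\to y$ and $I,S,C,Q$ converge, and keep the same letters for the limits. Put $x=aI/U$, $c=C/U$ and $v=S/U-1\ge0$. Then \eqref{eq:r1}--\eqref{eq:r3} give
\begin{equation}\label{eq:xc}
x+c+v\le y,\quad Q/U\ge1-c,\quad 2xc\ge a(1-y)^2 .
\end{equation}
Hence $y\ge2\sqrt{xc}\ge\sqrt{2a}\,(1-y)$, which proves (i).

For (ii), take $J=\lceil1/(a\sqrt k)\rceil$, and put $\gamma=1-e^{-\sqrt k}$ and $\zeta=2(k^{-1/2}+a)$. Since $h\ge1$, the sum in \eqref{eq:r4} is at least $\gamma/(hak)$. Also $(S+C-Q)/U\le v+2c\le2y$. Therefore
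\[
x':=x+\zeta y\ge\gamma/(hk).
\]
Using \eqref{eq:xc} and $x\le x'$, we obtain
\begin{align*}
(1+\zeta)y\ge x'+c&\ge(1-y)^2\Big(x'+\frac a{2x'}\Big)\\
&\ge(1-2y)\,\gamma\,\varphi(a,hk).
\end{align*}
The last step uses the definition of $\varphi$ at the point $x'/\gamma$. Solving for $y$ proves (ii). \qed

\begin{remark}
Suppose that every awake tick conveys at most $q$ bits, except for the feedback of a success. Then the first $K$ awake ticks of an episode can occur at no more than $2^{qK}$ tick numbers. The bound in Lemma~\ref{lem:spread} can be replaced by $c_\theta2^{qK}/\sqrt L$. Taking $K=\lfloor(\log_2D)/(8q)\rfloor$ shows that Theorem~\ref{thm:conv}(i) then holds for all $k=o(\log D)$.
\end{remark}

\subsection{The Proof of Theorem~\ref{thm:ach}}\label{sec:pach}
\textbf{Step 1}: We analyze a single request. It is \emph{lost} if it does not result in a delivery within $2W$ ticks of its opening.

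\begin{lemma}\label{lem:request}
Fix $g\in(0,1/2)$, $0<\lambda<a\rho_g$, $\Lambda'\ge1$ and $m\ge1$. Put $j_*=\lceil4(m+1)\Lambda'/\theta\rceil+1$. For every $\delta\in(0,1)$ there are $r,W,B,\beta$ and $n_0>2W$ such that the following holds whenever
\[
\min_jn_j\ge n_0,\quad\max_jn_j\le\Lambda'\min_jn_j,\quad\sum_j\theta/n_j\le\lambda .
\]
Consider request $i>j_*$ of source $l$. Condition on all offsets of $l$ and on the history of the system up to the opening of its request $i-j_*$. Then request $i$ is lost with probability at most $\delta$. Its expected numbers of probes and attempts are at most $\kappa_g+\delta$ and $1/(1-g)+\delta$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:request}.\end{proof}

\textbf{Step 2}: We bound the age under the hypotheses of the lemma. Let $R_i$ be the number of consecutive lost requests of source $l$ ending with request $i$. Whether a request is lost is known when the next one opens. Applying Lemma~\ref{lem:request} to every $(j_*+1)$-th request gives
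\[
\E[R_i\mid\text{offsets of }l]\le(j_*+1)\frac\delta{1-\delta}+o(1)
\]
as $i\to\infty$, uniformly in the offsets.

Let $c_i$ be the tick number at which request $i$ opens. Each round contributes $m-1$ gaps $c_{i+1}-c_i$ equal to $n_l$, and one gap between $n_l$ and $3n_l$. At tick $c$, let $i$ be the last request with $c_i+2W\le c$. The newest delivered update is then at most
\[
A_c=c-c_i+3n_lR_i
\]
ticks old. (If there is no such $i$, put $A_c=c$.) The upper long-run average of $\E[A_c]$ over $c$ is at most
\[
\bar A=2W+\Big(1+\frac7m\Big)\frac{n_l}2+3n_l(j_*+1)\frac\delta{1-\delta}.
\]

To convert ticks to slots, fix $\epsilon_1>0$. Let $\xi_t$ be the maximum over $0\le u\le t$ of $u$ minus $(1+\epsilon_1)/\theta$ times the number of ticks in $(t-u,t]$. This is the maximum of a random walk with bounded steps and negative drift, so $\E[\xi_t]=O(1)$. If $c$ ticks have occurred by time $t$, then
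\[
\Delta_l(t)\le(1+\epsilon_1)(A_c+1)/\theta+\xi_t+1 .
\]
The wait from tick $c$ to tick $c+1$ has mean $1/\theta$ and is independent of $A_c$. At most $(1+\epsilon_1)\theta H$ ticks occur by time $H$, except with exponentially small probability. Consequently,
\begin{equation}\label{eq:agebound}
\age_l\le(1+\epsilon_1)^2\bar A/\theta+O(1),
\end{equation}
where the $O(1)$ term depends only on $\theta$ and $\epsilon_1$.

\textbf{Step 3}: We choose the parameters. We may assume $(1+\epsilon)\rho<\rho_g$. Take $n_l=\lfloor2\theta d_l/(1+\epsilon/2)\rfloor$, $\lambda=(1+\epsilon)a\rho$ and $\Lambda'=2\Lambda$. Choose $\epsilon_1$ and $1/m$ small, then $\delta$ small, and finally $D$ large. This order is possible because $j_*$ does not depend on $\delta$. The hypotheses of Lemma~\ref{lem:request} hold, and \eqref{eq:agebound} gives $\age_l\le d_l$.

Source $l$ opens at most $\theta/n_l\le(1+2\epsilon/3)/(2d_l)$ requests per slot in the long run. Thus
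\[
\sigma_l\le\frac\theta{n_l}\Big[\Big(\frac1{1-g}+\delta\Big)\E[T]+\kappa_g+\delta\Big].
\]
It makes at most $(\kappa_g+\delta)/(1-\delta)$ probes per delivery. Since $1/(1-g)+a\kappa_g=(1+a+g)/(1-g)$, both claims follow for small $\delta$. \qed

\subsection{The Proof of Theorem~\ref{thm:main}}\label{sec:pmain}
\emph{Lower bounds.} The inequality $\Gamma^-\ge1$ is \eqref{eq:V}. Under the condition in (i), $V_M=\E[T](\sum_l\sqrt{w_l})^2/2=\Theta(M^2)$. Take $D=\sqrt M$ and define $\rho$ as in Theorem~\ref{thm:conv}. By the Cauchy--Schwarz inequality,
\[
\sum_lw_l\age_l\ge\sum_lw_l\max\{\age_l,D\}-D\sum_lw_l\ge\frac{V_M}\rho-o(V_M).
\]
Theorem~\ref{thm:conv}(ii) gives the lower bound in (i).

\emph{Upper bounds.} Put $k_1=\min\{k,\sqrt{2/a}\}$ and
\[
g=a(k_1-2)/(1+ak_1).
\]
Then $\kappa_g=(k_1-1+ak_1)/(1+2a)<k$ and $g=(1+o(1))ak_1$. Write $\varphi=\varphi(a,k)=1/k_1+ak_1/2$. Since $ak_1\le\varphi$ and $a=o(\varphi)$,
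\[
\frac1{\rho_g}=1+(1+o(1))\varphi,\qquad\frac{1+a+g}{1-g}\le1+(2+o(1))\varphi .
\]

The minimizer of \eqref{eq:V} has the form $x_l=\min\{b_l,\nu\sqrt{w_l}\}$ with $\nu\ge1/\sum_i\sqrt{w_i}$. Thus $Mx_l$ is bounded away from zero. Fix a large $\Lambda_0$ and a constant $\gamma>1/\rho_g$, and take
\[
d_l=\frac{\gamma\,\E[T]}{2\min\{x_l,\Lambda_0/M\}} .
\]
These targets are $\Theta(M)$ and satisfy the load condition of Theorem~\ref{thm:ach} with $\rho=1/\gamma$. They give weighted age at most $\gamma(1+O(1/\Lambda_0))V_M$, with probe budget $k$ if $\epsilon$ is small.

In case (i) we have $\sigma_l\le2x_l\le b_l$ once $\varphi$ and $\epsilon$ are small. In case (ii) we also require $\gamma>(1+a+g)/(1-g)$, which gives $\sigma_l\le x_l\le b_l$ for small $\epsilon$. Letting $\Lambda_0\to\infty$ and decreasing $\gamma$ completes the proof. \qed

\subsection{The Proof of Theorem~\ref{thm:sync}}\label{sec:psync}
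Put $\mu=(1+y)\E[T]>\E[T]+1/\theta$. Turn $i$ belongs to source $i\bmod M$ and has nominal time $r_i=i\mu$. In its broadcasts and feedback, the AP announces the time and the first unfinished turn.

Suppose a source has just learned that its next nominal time is $x$ slots away. If $x>x_0$, a large constant, it sleeps for $\lceil\theta(x-x^{2/3})\rceil$ ticks and probes again. Otherwise it probes at every tick. It attempts in an idle slot after $r_i$ in which its turn $i$ is announced. No collisions occur.

By the Chernoff bound, one sleep leaves a remaining time in $[0,2x^{2/3}]$, except with probability $e^{-\Omega(x^{1/3})}$. The second moment of the amount by which it overshoots $r_i$ obeys a bound of the same form. The remaining time falls by at least one in each sleep. Summing over $x$ shows that the expected number of exceptional sleeps per turn is $O(1)$. It also shows that the overshoot $O_i$ for turn $i$ has $\E[O_i^2]=O(1)$. The number of other sleeps is $O(\log\log M)$.

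Let $F_i$ be the end of turn $i$. Absorbing rounding into $O_i$, we have
\[
F_i\le\max\{F_{i-1},r_i+O_i\}+G_i+T_i ,
\]
where the waits $G_i$ for a tick are i.i.d.\ with mean $1/\theta$. Choose $\mu'\in(\E[T]+1/\theta,\mu)$. Iterating the inequality gives
\begin{align*}
F_i-r_i\le{}&\max_{j\le i}\big[O_j-(i-j)(\mu-\mu')\big]\\
&+\max_{j\le i}\Big[\sum_{n=j}^i(G_n+T_n)-(i-j)\mu'\Big].
\end{align*}
The first maximum has bounded mean because $\E[O_j^2]=O(1)$. The second has bounded mean because the walk has negative drift and finite variance. So $\E[F_i-r_i]=O(1)$, and probing at every tick costs $O(1)$ probes per turn on average.

The age of a source is at most the time since its last nominal time, plus $M\mu$ for each of its turns with $r_i\le t<F_i$. Averaging gives $\age_l\le M\mu/2+O(1)$. \qed

\section{Conclusions}
For dense networks of sleeping sources with imperfect clocks, we determined the optimal time-average age to first order in the sensing time and, for geometric transmission times, in the probe budget. With a bounded number of probes per update, a fully informed access point cannot improve on a simple carrier-sensing scheduler at this order. Taking turns becomes better at $\Theta(\log\log M)$ probes. The exact constant for small budgets and general transmission times remains open, as does the effect of hidden sources.

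\appendices
\section{Proof of Lemma~\ref{lem:ind}}\label{app:ind}
(i) For an idle slot, the record makes one of three statements:
\begin{itemize}
\item no source attempts;
\item source $i$ attempts and no other source does;
\item sources $i<j$ attempt and no other source with index below $j$ does.
\end{itemize}
Each is a conjunction of statements about single sources. The observations of a source are determined by its own ticks and the record. This remains true for a source that joins a collision without being exposed, since the duration and the feedback are in the record.

Fix the random choices of the algorithms. By induction on $t$, the event that $\cP_t$ takes a given value is the intersection of an event about the durations with the $M$ events that the individual tick sequences are consistent. Conditioning independent variables on such a product event keeps them independent, and gives the stated laws.

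(ii) Let $Z_t=1/\pi_l(t)$ until $l$ is next exposed, and $Z_t=0$ afterwards. Then $Z_u=1$, and $Z$ does not change in busy slots. In an idle slot $t$, let $p$ be the probability that $l$ attempts given $\cP_{t-1}$. By (i), this attempt is independent of those of the other sources.

If two sources with smaller indices attempt, the record places no new constraint on $l$, and $Z_t=Z_{t-1}$. Otherwise $l$ is exposed with probability $p$. With the remaining probability the record certifies that $l$ did not attempt, and $\pi_l$ is multiplied by $1-p$. Hence $Z$ is a nonnegative supermartingale, and $\Pb(\sup_tZ_t\ge1/s)\le s$. \qed

\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}
Run source $l$ against the fixed record with fresh ticks, and stop at the first inconsistency. Let $\tau_0=u$, and let $\tau_1<\tau_2<\cdots$ be the slots of its awake ticks. The source learns nothing between awake ticks, so at time $\tau_i$ the number of ticks until $\tau_{i+1}$ is determined. The largest point probability of a binomial variable with $d$ trials is at most $c_\theta/\sqrt d$. Therefore
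\begin{equation}\label{eq:jump}
\Pb(\tau_{i+1}=\tau_i+d\mid\text{ticks up to }\tau_i)\le c_\theta/\sqrt d .
\end{equation}

Put $\ell_0=1$ and $\ell_{j+1}=\ell_j+\lceil(\ell_j/\epsilon)^2\rceil$, and let $E_j=(t-\ell_j,t]$. Since $\ell_{j+1}\le3\ell_j^2/\epsilon^2$, we have $\ell_K\le L$, so $\tau_0\notin E_K$.

Suppose $\tau_i=t$ for some $1\le i\le K$. Then $\tau_i\in E_0$ and $\tau_0\notin E_i$. So for some $0\le j<i$ we have $\tau_{i-j}\in E_j$ and $\tau_{i-j-1}\notin E_{j+1}$. This step has length at least $(\ell_j/\epsilon)^2$ and lands in a set of $\ell_j$ slots. By \eqref{eq:jump}, its probability is at most $c_\theta\epsilon$. A union bound over $(i,j)$ finishes the proof. \qed

\section{Proof of Lemma~\ref{lem:rates}}\label{app:rates}
\emph{Proof of \eqref{eq:r1}.} The first inequality is Wald's identity for the busy time. The second follows by summing \eqref{eq:basic} over the sources.

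\emph{Proof of \eqref{eq:r2}.} Call an episode long if it lasts at least $2L$ slots. Let $u_l$ and $v_l$ be the rates of long and short episodes of source $l$. An event ends at most two episodes, so $\sum_l(u_l+v_l)\le2$.

Every delivery ends an episode, so the age is at least the time since the current episode began. Long episodes cover at least a fraction $1-2Lv_l$ of the time. By the Cauchy--Schwarz inequality,
\[
u_l\ge\frac{(1-2Lv_l)_+^2}{2\max\{\age_l,D\}}\ge\frac1{2\max\{\age_l,D\}}-\frac{2Lv_l}D .
\]
Hence $\sum_lu_l\ge U-4L/D$.

The attempt that ends a long episode is regular unless one of the following occurs.
\begin{itemize}
\item Its event lasts more than $L$ slots. Such episodes have rate at most $2\Pb(T>L)$.
\item The value $\pi_l$ fell below $s$. By Lemma~\ref{lem:ind}(ii), such episodes have rate at most $2s$.
\item The episode has more than $K$ awake ticks. Probes have rate at most $kS\le ka$. Each attempt needs a probe and adds at most $T+1$ awake ticks. So awake ticks have rate at most $ka(2+1/a)\le3k$, and such episodes have rate at most $3k/K$.
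\end{itemize}
All these errors are $o(1)$. An event with a regular attempt ends one episode if it is a success and two if it is a collision. Thus episodes that end with a regular attempt have rate at most $Q+C$, which proves \eqref{eq:r2}.

\emph{Proof of \eqref{eq:r3}.} In an idle slot $t$, let $p_l\le\eta\le1/2$ be the probabilities of regular attempts given $\cP_{t-1}$. Let $q=1-\prod_l(1-p_l)$. The probability of exactly one regular attempt is
\[
(1-q)\sum_l\frac{p_l}{1-p_l}\le\frac{-(1-q)\ln(1-q)}{1-\eta}\le q-\frac{q^2}2+2\eta .
\]
A collision therefore has probability at least $q^2/2-2\eta$. Summing over idle slots and applying the Cauchy--Schwarz inequality gives $2I(C+2\eta)\ge Q^2$.

\emph{Proof of \eqref{eq:r4}.} We may assume $S>0$. Fix $0\le j<J$, and take $D$ so large that $J<L$ and $J\eta<1$. For a busy slot $t$ of a successful event, let $Y_t$ be the number of sources, other than the transmitter, that probe in $(t,t+j]$.

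The time of the first probe of such a source after $t$ does not depend on what the channel does after $t$. So, given $\cP_{t-1}$, the number $Y_t$ is a function of the ticks. By Lemma~\ref{lem:ind}(i), it is independent of whether the event ends with slot $t$, which has probability at most $ha$. Each probe is counted in at most $j$ of the $Y_t$. Hence
\begin{equation}\label{eq:Y}
\text{the sum of $Y_e$ over ends $e$ of successes has rate}\le hajkS .
\end{equation}

Let a success end with slot $e$, and condition on $\cP_e$. Run each source $l$ against the continuation of the record in which nobody attempts. Let $\mathcal B_l$ be the event that its first attempt after $e$ lies in $(e,e+j]$ and is regular for that continuation. These events are independent.

For the transmitter, $\mathcal B_l$ is impossible because $j<L$. For the other sources, $\mathcal B_l$ requires a probe in $(e,e+j]$, so
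\[
\sum_l\Pb(\mathcal B_l\mid\cP_e)\le\E[Y_e\mid\cP_e].
\]
Since $\pi_l$ is nonincreasing along the continuation, $\mathcal B_l$ also requires $\pi_l(e)\ge s$. Lemmas~\ref{lem:ind} and~\ref{lem:spread} then give $\Pb(\mathcal B_l\mid\cP_e)\le j\eta$. Therefore no $\mathcal B_l$ occurs with probability at least
\[
\exp\big(-\E[Y_e\mid\cP_e]/(1-j\eta)\big).
\]

If no $\mathcal B_l$ occurs, then either the idle period after $e$ has more than $j$ slots, or the next event has no regular attempt. Events without a regular attempt have rate $S+C-Q$. By \eqref{eq:Y} and Jensen's inequality, idle periods with more than $j$ slots thus have rate at least
\[
Se^{-hakj/(1-j\eta)}-(S+C-Q).
\]
Summing over $0\le j<J$ gives \eqref{eq:r4}. \qed

\section{Proof of Lemma~\ref{lem:request}}\label{app:request}
\emph{Parameters.} Since $\lambda<a\rho_g$, we can choose $g'\in(0,g)$ and $\beta>ag(1+g)/2$ such that
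\[
\mu:=\frac1{1/a+1+1/g'}-\beta>\lambda .
\]
Put $\omega=2(\kappa_g+1)/\delta$. We then choose $c_0$ large, next $z$ large, and last $n_0$ large. The remaining parameters are
\[
r=1/(\theta z),\qquad W=\lceil\omega z\rceil,\qquad B=\lceil z^{3/4}\rceil .
\]
Asymptotic notation refers to $z\to\infty$.

Let $N(t)$ be the number of requests open at the start of slot $t$. A request counts as closed as soon as the event that closes it ends. In an idle slot, the open requests attempt independently with probability $1/z$ each. Write $X_t=N(t)/z$. The conditional probabilities $q_t$ of an event and $\chi_t$ of a collision then satisfy
\begin{equation}\label{eq:qt}
\frac{X_t}{1+X_t}\le q_t\le X_t,\qquad\chi_t\le\frac{X_t^2}2 .
\end{equation}

Put $c_1=c_0/(\mu-\lambda)+1$ and $c_2=2(c_1+2\omega)/\theta+1$. Let $\tau$ be the slot of the tick of $l$ that precedes the opening of request $i$ by $\lceil c_1z\rceil$ ticks. Given the offsets of $l$, this is a stopping time determined by the ticks of $l$. The \emph{window} consists of the $\lceil c_2z\rceil$ slots after $\tau$.

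\emph{Requests of other sources.} At least $4(m+1)\max_jn_j/\theta$ slots separate the opening of request $i-j_*$ from $\tau$. Except with probability exponentially small in $\min_jn_j$, a source $j\ne l$ therefore starts a new round in this period, at least $W$ ticks before $\tau$. The offsets of this and later rounds are independent of the conditioning and of all ticks. So each tick of these rounds opens a request with probability at most $1/n_j$.

There are $O(\min_jn_j)$ sources, so the exceptional probabilities have a negligible sum. Given the ticks of $l$, the other sources open requests independently. Each source opens at most one in the window.

It follows that $\E[N(\tau+1)]\le\lambda W/\theta+2$. Moreover, the number of requests opened in any $B$ given slots of the window has mean and variance at most $\lambda B+2$.

\emph{A good event.} Let $\cG$ be the event that all of the following hold.
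\begin{enumerate}
\item $N(\tau+1)\le c_0z$.
\item When the window is cut into pieces of $B$ slots, at most $\lambda B+z^{2/3}$ requests open in each piece.
\item Throughout the window, the numbers of events and of collisions stay within $z^{2/3}$ of the running sums of $q_t$ and of $\chi_t$ over idle slots.
\item The partial sums of $T-1/a$ over events starting in the window stay within $z^{2/3}$ of zero. Any event started by time $\tau$ ends within $z^{2/3}$ slots after $\tau$.
\item Source $l$ has at least $\lceil c_1z\rceil+2W$ ticks in the window.
\end{enumerate}
By Markov's inequality, item 1 fails with probability at most $(\lambda\omega/\theta+1)/c_0$ for large $z$. The other items fail with probability $o(1)$. For items 2 and 5 this follows from Chebyshev's inequality. For items 3 and 4 it follows from Doob's $L^2$ inequality and \eqref{eq:tail}. Thus $\Pb(\cG^c)$ can be made as small as we wish, with $\omega$ fixed.

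\emph{On $\cG$ there is no congestion.} Consider an interval of $\ell$ slots in the window, containing $I$ idle slots and $A$ attempt slots. By item 4,
\begin{equation}\label{eq:len}
\ell=I+A/a+O(z^{2/3}).
\end{equation}
By item 2, at most $\lambda\ell+o(z)$ requests open in it.

Suppose that $X_t\ge g'$ throughout the interval. Then \eqref{eq:qt} and item 3 give $I\le(1+1/g')A+O(z^{2/3})$. With \eqref{eq:len}, this gives $A\ge(\mu+\beta)\ell-O(z^{2/3})$. At most $\beta\ell+2\beta B$ of these events are answered by ``retry''. Every other one that ends in the interval accounts for the closing of a different request. So $N$ falls by at least $(\mu-\lambda)\ell-o(z)$ over the interval.

By item 1 and the choice of $c_1$, the value $X_t$ must drop below $g'$ before slot $\tau+(c_1-\frac12)z$. For any later slot of the window, apply the same estimate from the last slot at which $X$ was below $g'$. This gives $X_t\le g'+o(1)\le g$.

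In this part of the window, \eqref{eq:qt} gives $\chi_t\le q_tg(1+g)/2$. By item 3 and \eqref{eq:len}, each block in this part contains at most $aBg(1+g)/2+O(z^{2/3})\le\lfloor\beta B\rfloor$ collisions. By the choice of $\tau$ and item 5, every block that meets the lifetime of request $i$ lies in this part. So on $\cG$ the request is never dropped, and $X_t\le g$ while it is open.

\emph{The tagged request.} We now drop the restriction to $\cG$. Let $\tau'$ be the first idle slot after the opening at which request $i$ is closed or $X_t>g$. In each idle slot between the opening and $\tau'$, the request is the only one to attempt with conditional probability at least $(1-g)/z$. The expected number of such slots is therefore at most $z/(1-g)$. Each of them starts an event with probability at most $g$.

By Wald's identity and \eqref{eq:tail}, the expected time from the opening to $\tau'$ is at most
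\[
\frac z{1-g}\Big(1+\frac ga\Big)+O(1)=\kappa_gz+O(1).
\]
Hence, before $\tau'$, the request makes at most $\kappa_g+o(1)$ probes and $1/(1-g)$ attempts on average.

On $\cG$ it makes no probes from $\tau'$ on. Its total number of probes is always dominated by a $\mathrm{Bin}(W,r)$ variable, whose second moment is at most $(\omega/\theta+2)^2$. By the Cauchy--Schwarz inequality, $\cG^c$ adds at most $(\omega/\theta+2)\sqrt{\Pb(\cG^c)}$ to either expectation. This is below $\delta/2$ for large $c_0$ and $z$.

Finally, on $\cG$ every event in the window lasts $O(z^{2/3})\le W$ slots. The request can then be lost only if it stays open for $W$ ticks without a successful attempt. In that case $\tau'$ is at least $W$ slots after the opening. By Markov's inequality, the request is lost with probability at most
\[
\frac{\kappa_g+1}\omega+\Pb(\cG^c)\le\delta .\qquad\qed
\]

\end{document}
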